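\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EMP}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

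\begin{document}
\title[Definable coaisles via factorization of maps]{Definable coaisles over valuation domains via factorization of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazzoni and Hrbek proved that the definable coaisles in the derived category of a valuation domain are in bijection with the admissible filtrations of its spectrum. We give a short proof of this theorem. Both sides are encoded by one sequence of binary relations on the ring, and the axioms of an admissible filtration come from factoring a map between two cyclic modules through a third one. We also recover their solution of the non-stable Telescope Conjecture for commutative rings of weak global dimension at most one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

The Telescope Conjecture for a ring $R$ asserts that every smashing subcategory of the derived category $\Der(R)$ is generated by compact objects. Keller \cite{Ke} showed that it can fail. Over a valuation domain the failure is completely understood, since Bazzoni and \v{S}\v{t}ov\'{i}\v{c}ek \cite{BS} parametrized all smashing subcategories by systems of intervals in $\Spec(R)$. Such systems also govern the cotilting modules, by the work of Bazzoni \cite{B,B2}. Both kinds of objects give t-structures with a definable coaisle, and Bazzoni and Hrbek \cite{BH} classified all of these t-structures. Their invariant is an \emph{admissible filtration}. This is a nested sequence $\XX=(\cX_n\mid n\in\ZZ)$ of systems of intervals subject to four axioms, called disjointness, idempotency, completeness and degreewise non-density (Definition~\ref{D:adm}).

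We state their theorem in the form in which it will be proved. For $u,s\in R$, write
\[
u\prec_n s \iff \text{every $[\pp,\qq]\in\cX_n$ satisfies $u\in\pp$ or $s\notin\qq$.}
\]
Let $\cV(\XX)$ consist of the complexes $X$ such that, whenever $n\in\ZZ$ and $u\prec_n s$, multiplication by $s$ is injective on $uH^n(X)$ and surjective on $uH^{n-1}(X)$.

\begin{thmintro}[{\cite[Theorem 8.3]{BH}}]\label{T:A}
For a valuation domain $R$, the assignment $\XX\mapsto\cV(\XX)$ is a bijection
\[
\left\{\begin{array}{c}\text{admissible filtrations}\\ \text{in }\Spec(R)\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{definable coaisles}\\ \text{in }\Der(R)\end{array}\right\}.
\]
The system $\cX_n$ is recovered as the set of maximal intervals $[\pp,\qq]$ such that $(R_\pp/\qq)[-n]\in\cV(\XX)$.
\end{thmintro}

The two assignments are given by other formulas in \cite{BH}, and Proposition~\ref{P:same} checks that they are the same maps. The principal application is the following.

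\begin{thmintro}[{\cite[Theorem 8.8]{BH}, \cite[Theorem 7.2]{BS}}]\label{T:B}
For a commutative ring $R$ of weak global dimension at most one, these statements are equivalent:
\begin{enumerate}
\item[(i)] for every prime $\pp$, if $\pp R_\pp$ is idempotent then it is zero;
\item[(ii)] every definable coaisle in $\Der(R)$ is compactly generated;
\item[(iii)] $\Der(R)$ satisfies the Telescope Conjecture.
\end{enumerate}
\end{thmintro}

The only earlier proof of Theorem~\ref{T:A} that we know is the original one, in \cite[\S\S3--8]{BH}. It passes to modules by the K\"unneth formula and classifies the cosilting classes. It then uses the description of the indecomposable pure-injective modules, maximal immediate extensions, and the lifting of t-structures to coherent diagrams. For the non-density axiom it also constructs a cotilting module from an everywhere dense system.

None of these tools is needed below. We use instead that a map between perfect complexes which vanishes on a definable coaisle is a composite of two such maps. This principle is due to Krause \cite{Kr,Kr2} for smashing subcategories and to Saor\'{i}n and \v{S}\v{t}ov\'{i}\v{c}ek \cite[Theorem 8.16]{SS} for t-structures. We include a short proof of the case we need. Over a valuation domain the factorization can be carried out among cyclic modules. For $u\prec_n s$, factoring the map $R\xrightarrow{u}R/usR$ yields elements with
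\[
u=u'v,\qquad u'\prec_n v\prec_n ws,\qquad w\prec_{n-1}v .
\]
The product $u=u'v$ gives idempotency, the intermediate element $v$ gives disjointness, and $w$ gives degreewise non-density. Completeness is then automatic. The same calculation, read backwards, shows that $\cV(\XX)$ is closed under extensions.

Some other ingredients also have a history. Describing definable classes by annihilator and divisibility conditions is customary in the model theory of modules over valuation domains, see \cite{GP}. The interpolation property of our relations is modelled on that of the way-below relation in a continuous lattice. The passage from local to arbitrary rings in Theorem~\ref{T:B}, which we do directly, is also covered by the stalk-locality theorem of Hrbek, Hu and Zhu \cite{HHZ}. We do not revisit the results of \cite{BH} on non-commutative rings or on ring epimorphisms.

Section~\ref{S:maps} treats the factorization of maps, and Section~\ref{S:rel} translates admissible filtrations into relations. Sections~\ref{S:from} and~\ref{S:to} give the two directions of the correspondence. Both theorems are deduced in Section~\ref{S:corr}.

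\subsection*{Conventions}
Rings are commutative, complexes are graded cohomologically, and an unadorned $\Hom$ is taken in $\Der(R)$. We say that $s\in R$ is injective or surjective on a module if multiplication by $s$ is so, and we put $(0:_Ms)=\{m\in M\mid sm=0\}$.

Outside \S\ref{SS:def} and \S\ref{SS:tc}, the ring $R$ is a valuation domain. We write $\gcd(a,b)$ for one of the elements $a,b$ which divides the other. The following elementary facts are used freely, see \cite{FS}. A non-empty subset of $R$ closed under taking multiples is an ideal. A proper idempotent ideal is prime, and $\pp R_\pp=\pp$ for every prime $\pp$. Finitely generated torsion-free modules are free, and every matrix can be diagonalized by row and column operations.

\section{Definable coaisles and maps between cyclic modules}\label{S:maps}

\subsection{Definable coaisles}\label{SS:def}
A \EMP{t-structure} in $\Der(R)$ is a pair $(\cU,\cV)$ of strictly full subcategories such that $\Hom(\cU,\cV)=0$, $\cU[1]\subseteq\cU$, $\cV[-1]\subseteq\cV$, and each object $X$ lies in a triangle $U\to X\to V\to U[1]$ with $U\in\cU$ and $V\in\cV$. Its \EMP{coaisle} $\cV$ is closed under extensions. The coaisle is \EMP{compactly generated} if it equals $\mathcal S^{\perp}=\{X\mid\Hom(\mathcal S,X)=0\}$ for a set $\mathcal S$ of perfect complexes.

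A map $f$ \EMP{vanishes on} $X$ if $\Hom(f,X)=0$. A subcategory is \EMP{definable} if it consists of the objects on which a given set of maps between perfect complexes vanishes. Completing maps to triangles shows that one may equally ask $\Hom(f,X)$ to be surjective, as in \cite{BH}. Definable subcategories are clearly closed under products, coproducts, direct summands and direct limits of complexes. As in \cite{BH}, approximation triangles are supplied by the following general result.

\begin{fact}[{\cite[Proposition 4.5]{AMV}}]\label{F:AMV}
A definable subcategory of $\Der(R)$ which is closed under extensions and under $[-1]$ is a coaisle.
\end{fact}

\subsection{Factorization}\label{SS:fact}
Fix a t-structure $(\cU,\cV)$ with $\cV$ definable. Let $\cI$ be the ideal of all maps between perfect complexes which vanish on every object of $\cV$.

\begin{lem}[{cf.\ \cite[Theorem 8.16]{SS}}]\label{L:idem}
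Every map in $\cI$ is a composite of two maps in $\cI$.
\end{lem}
\begin{proof}
Put $X^+=\Hom_\ZZ(X,\mathbb Q/\ZZ)$. For a K-projective complex $U$ and a bounded complex $C$ of finitely generated free modules there are natural isomorphisms
\[
\Hom(U,X^{++})\simeq H^0(U\otimes_RX^+)^+,\qquad H^0(C\otimes_RX^+)\simeq\Hom(C,X)^+ .
\]
Hence $\Hom(C,X^{++})\simeq\Hom(C,X)^{++}$, and so $X\in\cV$ implies $X^{++}\in\cV$.

Let $f\colon C\to D$ be in $\cI$, and take a triangle $U\to D\to V\to U[1]$ with $U\in\cU$ and $V\in\cV$. We may assume that $U$ is a K-projective complex of free modules. Since $f$ vanishes on $V$, it lifts to a chain map $C\to U$. The complex $U$ is the directed union of its finitely generated subcomplexes $C_j$ containing the image of $C$, and these are bounded complexes of finitely generated free modules. Thus $f=g_jh_j$ with $h_j\colon C\to C_j$, and $g_j\in\cI$ because $g_j$ factors through $U$.

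Suppose that no $h_j$ is in $\cI$. Choose $X_j\in\cV$ and $\phi_j\colon C_j\to X_j$ with $\phi_jh_j\ne0$, and put $X=\bigoplus_jX_j\in\cV$. The group $\Hom(C,X)=\bigoplus_j\Hom(C,X_j)$ has a character which is non-zero on every $\phi_jh_j$. This character is an element of $H^0(C\otimes_RX^+)$ whose image in each $H^0(C_j\otimes_RX^+)$ is non-zero. In the direct limit we get $H^0(U\otimes_RX^+)\neq0$. So $\Hom(U,X^{++})\neq0$, which contradicts $X^{++}\in\cV$.
\end{proof}

Let $\cI_n$ be the set of non-zero homomorphisms $f\colon R/aR\to R/bR$ with $f[-n]\in\cI$. Here $a,b\in R$ are allowed to be zero.

\begin{lem}\label{L:cyclic}
Every map in $\cI_n$ is a composite of two maps in $\cI_n$. If $f[-n]$ vanishes on $X$ for all $n\in\ZZ$ and all $f\in\cI_n$, then $X\in\cV$.
\end{lem}
\begin{proof}
A bounded complex of finitely generated free modules has free cycles and boundaries, so it splits into two-term complexes. By diagonalization it is a finite direct sum of \emph{stalks} $(R/aR)[i]$. Therefore $\cV$ is defined by the maps of $\cI$ between stalks. The maps $(R/aR)[i]\to(R/bR)[i+d]$, which we say have degree $d$, form the module $\Ext^d_R(R/aR,R/bR)$. It is zero unless $d\in\{0,1\}$. It is a subquotient of $R$, so its submodules form a chain.

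Let $f\in\cI$ be a non-zero map between stalks. By Lemma~\ref{L:idem}, $f$ is a finite sum of composites $g_kh_k$ through stalks, with $g_k,h_k\in\cI$. All the summands are scalar multiples of one of them. Hence $f=gh$ for two maps $g,h\in\cI$ between stalks. If $f$ has degree $0$, then so do $g$ and $h$, which proves the first claim. If $f$ has degree $1$, then one of $g,h$ has degree $0$, which proves the second.
\end{proof}

\subsection{Effect on cohomology}
For $x,y,s\in R$, denote multiplication by $x$ by
\[
\mu(x,y,s)\colon R/ysR\longrightarrow R/xsR .
\]
These maps compose according to the rule
\begin{equation}\label{E:comp}
\mu(x_1x_2,\,y_1y_2,\,s)=\mu(x_2,\,y_2,\,x_1s)\circ\mu(x_1,\,y_1,\,y_2s).
\end{equation}
Every non-zero homomorphism $R/aR\to R/bR$ has this form. Indeed, it is multiplication by some $x\notin bR$, so $b=xs$, and then $xa\in bR$ gives $a=ys$. If $a=0$ we take $y=0$. Thus the triple can be chosen \EMP{reduced}, by which we mean that $x\ne0$, that $s$ is not a unit, and that $s=0$ implies $y=0$.

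Call a triple $(x,y,s)$ \EMP{$n$-small on $X$} if $s$ is injective on $xH^n(X)$ and surjective on $yH^{n-1}(X)$.

\begin{lem}\label{L:coh}
Let $X\in\Der(R)$ and $n\in\ZZ$.
\begin{enumerate}
\item[(i)] If $\mu(x,y,s)[-n]$ vanishes on $X$, then $s$ is injective on $xH^n(X)$. If also $xys\neq0$, then $s$ is surjective on $yH^{n-1}(X)$.
\item[(ii)] If $s$ is injective on $xH^n(X)$, then $\mu(x,0,s)[-n]$ vanishes on $X$.
\item[(iii)] If composable maps $g,h$ are given by triples which are $n$-small on $X$, then $(gh)[-n]$ vanishes on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $H^i=H^i(X)$. For each $a\in R$ there is an exact sequence
\[
0\to L_a\to\Hom((R/aR)[-n],X)\to(0:_{H^n}a)\to0,
\]
where $L_a=H^{n-1}/aH^{n-1}$ for $a\ne0$, and $L_0=0$. On the right-hand terms, $\mu(x,y,s)$ induces $x\colon(0:_{H^n}xs)\to(0:_{H^n}ys)$. This map is zero exactly when $s$ is injective on $xH^n$.

If $xys\neq0$, then $\mu(x,y,s)$ lifts to the map of two-term free resolutions with components $y$ and $x$. So it induces $y\colon L_{xs}\to L_{ys}$, which is zero exactly when $s$ is surjective on $yH^{n-1}$. If $xys=0$, then $\mu(x,y,s)=0$ or $L_{ys}=0$, and the map $L_{xs}\to L_{ys}$ is zero. This gives (i) and (ii).

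In (iii), let $R/cR$ be the middle module. Then $\Hom(g[-n],X)$ takes values in $L_c$, and $\Hom(h[-n],X)$ is zero on $L_c$.
\end{proof}

\section{Admissible filtrations as relations on the ring}\label{S:rel}

\subsection{Systems of intervals}
An \EMP{interval} $\chi=[\pp_\chi,\qq_\chi]$ is given by primes $\pp_\chi\subseteq\qq_\chi$, and we view it as the set of primes between them. We write $\chi<\xi$ if $\qq_\chi\subsetneq\pp_\xi$. The word \emph{maximal} refers to inclusion of intervals, while \emph{greatest} and \emph{least} refer to $<$.

\begin{definition}[{\cite[\S4 and \S6]{BH}}]\label{D:adm}
A set $\cX$ of intervals is an \EMP{admissible system} if it has three properties.
\begin{itemize}
\item \EMP{Disjointness:} $\cX$ is totally ordered by $<$.
\item \EMP{Idempotency:} $\pp_\chi^2=\pp_\chi$ for all $\chi\in\cX$.
\item \EMP{Completeness:} if $\emptyset\neq\mathcal Y\subseteq\cX$, then $\bigcup_{\chi\in\mathcal Y}\pp_\chi$ is the lower end of a member of $\cX$, and $\bigcap_{\chi\in\mathcal Y}\qq_\chi$ is the upper end of a member of $\cX$.
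\end{itemize}
A pair $\chi<\xi$ in $\cX$ is \EMP{dense} if for all $\chi\le\alpha<\beta\le\xi$ in $\cX$ there is $\tau\in\cX$ with $\alpha<\tau<\beta$. A system $\cX'$ is \EMP{nested} in $\cX$ if each member of $\cX'$ is contained in a member of $\cX$. In that case, $(\cX',\cX)$ satisfies \EMP{non-density} if for every dense pair $\chi<\xi$ in $\cX$ some $\tau\in\cX$ with $\chi<\tau<\xi$ contains no member of $\cX'$.

An \EMP{admissible filtration} is a sequence $(\cX_n\mid n\in\ZZ)$ of admissible systems such that, for every $n$, the system $\cX_{n-1}$ is nested in $\cX_n$ and $(\cX_{n-1},\cX_n)$ satisfies non-density.
\end{definition}

We use completeness in the following form. For any subset $A\subseteq R$, the set $\{\chi\in\cX\mid\pp_\chi\subseteq A\}$ is empty or has a greatest element, and the set $\{\chi\in\cX\mid A\subseteq\qq_\chi\}$ is empty or has a least element.

\subsection{Separations}
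\begin{definition}
A binary relation $\prec$ on $R$ is a \EMP{separation} if:
\begin{enumerate}
\item[(S1)] each set $P(s)=\{u\mid u\prec s\}$ is an ideal, and each set $Q(u)=\{s\mid u\not\prec s\}$ is a prime ideal or empty;
\item[(S2)] $\prec$ is transitive;
\item[(S3)] if $u\prec s$, then $u=u'v$ for some $u',v$ with $u'\prec v\prec s$.
\end{enumerate}
\end{definition}

Axiom (S1) will be used without mention. It says that $0\prec s$ and $u\prec1$ always hold, that $u\prec s$ persists when $u$ is replaced by a multiple or $s$ by a divisor, and that $u\prec s$ and $u\prec t$ imply $u\prec st$. In particular, (S3) gives $u\prec v\prec s$.

Given a separation, call an interval $[\pp,\qq]$ \EMP{linked} if $u\prec s$ implies $u\in\pp$ or $s\notin\qq$. Equivalently, $\pp$ contains the ideal
\[
\qq^\flat=\bigcup_{s\in\qq}P(s).
\]
This ideal is idempotent by (S2) and (S3), so it is prime unless it equals $R$.

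\begin{prop}\label{P:sep}
For an admissible system $\cX$, let $u\prec_\cX s$ mean that every $[\pp,\qq]\in\cX$ satisfies $u\in\pp$ or $s\notin\qq$. Then $\cX\mapsto{\prec_\cX}$ is a bijection from admissible systems to separations. An interval is linked for $\prec_\cX$ if and only if it is contained in a member of $\cX$.
\end{prop}
\begin{proof}
\emph{From systems to separations.} Let $\prec$ be $\prec_\cX$. Then $Q(u)=\qq_\alpha$ for the greatest $\alpha\in\cX$ with $u\notin\pp_\alpha$, or $Q(u)=\emptyset$ if there is no such $\alpha$. Likewise $P(s)=\pp_\beta$ for the least $\beta\in\cX$ with $s\in\qq_\beta$, or $P(s)=R$ if there is no such $\beta$. This gives (S1), and (S2) is immediate.

Let $u\prec s$. Then $\alpha<\beta$ if both exist, so $Q(u)\subsetneq P(s)$ in all cases. Pick $t\in P(s)\setminus Q(u)$. As $P(s)$ is idempotent, $u=ab$ with $a,b\in P(s)$. The element $v=\gcd(a,\gcd(b,t))$ satisfies $u\prec v\prec s$, and $u=u'v$ with $v\mid u'$. Since $u'\mid u\mid u'^2$, the elements $u$ and $u'$ lie in the same primes. Thus $u'\prec v$, proving (S3).

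Intervals contained in members of $\cX$ are clearly linked. Conversely, let $[\pp,\qq]$ be linked. Each $s\in\qq$ has $P(s)\subseteq\pp$, so $s\in\qq_\beta$ for some $\beta\in\cX$ with $\pp_\beta\subseteq\pp$. Hence the greatest $\beta\in\cX$ with $\pp_\beta\subseteq\pp$ contains $[\pp,\qq]$. It follows that $\cX$ is the set of maximal linked intervals, so our map is injective.

\emph{From separations to systems.} Let $\prec$ be a separation and $\cX$ the set of its maximal linked intervals. If linked intervals $[\pp_i,\qq_i]$ have a prime in common, then $[\bigcap_i\pp_i,\bigcup_i\qq_i]$ is linked. Otherwise there would be $u\prec v\prec s$ with $u\notin\pp_i$ and $s\in\qq_j$ for some $i,j$. This would give $v\notin\qq_i$ and $v\in\pp_j$, although $\pp_j\subseteq\qq_i$. Therefore every linked interval is contained in a member of $\cX$, and $\cX$ is disjoint. For $[\pp,\qq]\in\cX$, maximality gives $\pp=\qq^\flat$, which is idempotent.

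Let $\emptyset\neq\mathcal Y\subseteq\cX$ and $\rr=\bigcup_{\chi\in\mathcal Y}\pp_\chi$. If $\mathcal Y$ has a greatest element, then $\rr$ is its lower end. Otherwise $\rr=\bigcup_{\chi\in\mathcal Y}\qq_\chi$ as well, so $[\rr,\rr]$ is linked. The member of $\cX$ containing $\rr$ is then greater than every $\chi\in\mathcal Y$, so its lower end is $\rr$. The argument for intersections is symmetric. Thus $\cX$ is admissible.

By construction, $u\prec s$ implies $u\prec_\cX s$. Suppose that $u\not\prec s$, and put $\qq=Q(u)$. Then $s\in\qq$ and $u\notin\qq^\flat$, and (S2) gives $\qq^\flat\subseteq\qq$. The member of $\cX$ containing the linked interval $[\qq^\flat,\qq]$ shows that $u\not\prec_\cX s$.
\end{proof}

\subsection{Non-density}
\begin{prop}\label{P:N}
Let $\cX',\cX$ be admissible systems with separations $\prec',\prec$. Then $\cX'$ is nested in $\cX$ if and only if $u\prec s$ implies $u\prec's$. In that case, non-density of $(\cX',\cX)$ is equivalent to the following condition:
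\begin{enumerate}
\item[(N)] if $u\prec s$, then there are $v,w$ with $v\mid u$, $s\mid w$ and $v\prec w\prec'v$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{P:sep}, both conditions in the first claim say that the members of $\cX'$ are linked for $\prec$.

Assume (N), and let $\chi<\xi$ be dense in $\cX$. Choose $\theta\in\cX$ strictly between them, and pick $u\in\pp_\theta\setminus\qq_\chi$ and $s\in\pp_\xi\setminus\qq_\theta$. Then $u\prec s$, and the elements given by (N) satisfy $v\notin\qq_\chi$ and $w\in\pp_\xi$. Let $\alpha\in\cX$ be greatest with $v\notin\pp_\alpha$, and let $\beta\in\cX$ be least with $w\in\qq_\beta$. Since $v\prec w$, we have $\chi\le\alpha<\beta\le\xi$. By density there is $\tau\in\cX$ with $\alpha<\tau<\beta$, so $v\in\pp_\tau$ and $w\notin\qq_\tau$. A member $[\pp,\qq]$ of $\cX'$ inside $\tau$ would have $w\notin\pp$ and $v\in\qq$, contrary to $w\prec'v$.

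Now assume non-density, and let $u\prec s$. It suffices to find $v_0,w_0$ with
\begin{equation}\label{E:N}
u\prec w_0,\qquad v_0\prec s,\qquad v_0\prec w_0\prec'v_0,
\end{equation}
for then $v=\gcd(u,v_0)$ and $w=w_0s$ satisfy (N). If $t\prec t$ for some $t\in P(s)\setminus Q(u)$, take $v_0=w_0=t$.

Otherwise, every element of $P(s)\setminus Q(u)$ lies in $\qq_\tau\setminus\pp_\tau$ for some $\tau\in\cX$. In particular $0,1\notin P(s)\setminus Q(u)$, so $Q(u)\ne\emptyset$ and $P(s)\neq R$. Hence there are a greatest $\chi\in\cX$ with $u\notin\pp_\chi$ and a least $\xi\in\cX$ with $s\in\qq_\xi$, and $\chi<\xi$. This pair is dense: given $\chi\le\alpha<\beta\le\xi$, apply our assumption to an element of $\pp_\beta\setminus\qq_\alpha$.

So some $\tau\in\cX$ with $\chi<\tau<\xi$ contains no member of $\cX'$. By nestedness, each member of $\cX'$ is less than $\tau$ or greater than $\tau$. Choose $v_0\in\pp_\tau$ outside the upper end of the greatest member of the first kind, or $v_0=0$ if there is none of this kind. Choose $w_0\notin\qq_\tau$ in the lower end of the least member of the second kind, or $w_0=1$ if there is none of this kind. Then $w_0\prec'v_0$. The other relations in \eqref{E:N} hold because $u,v_0\in\pp_\tau$ and $s,w_0\notin\qq_\tau$.
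\end{proof}

\subsection{Null triples}
By the last two propositions, an admissible filtration $\XX$ amounts to a sequence of separations $\prec_n$ such that ${\prec_n}\subseteq{\prec_{n-1}}$ and (N) holds for $({\prec'},{\prec})=({\prec_{n-1}},{\prec_n})$. Given $\XX$, call a triple $(x,y,s)$ \EMP{$n$-null} if
\[
x\prec_ns\qquad\text{and}\qquad y\prec_{n-1}t\prec_ns\ \text{ for some }t\in R.
\]

\begin{lem}\label{L:null}
An $n$-null triple is $n$-small on every $X\in\cV(\XX)$.
\end{lem}
\begin{proof}
By definition, $s$ is injective on $xH^n(X)$. Let $m\in M=H^{n-1}(X)$. Since $s$ is surjective on $tM$, we have $t(m-sm')=0$ for some $m'\in M$. Since $t$ is injective on $yM$, it follows that $ym=sym'$.
\end{proof}

\section{From coaisles to filtrations}\label{S:from}

Let $\cV$ be a definable coaisle, with $\cI_n$ as in \S\ref{SS:fact}. In this section we define
\[
u\prec_ns\iff s\text{ is injective on }uH^n(X)\text{ for all }X\in\cV .
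\]
Axiom (S1) is clear, and ${\prec_n}\subseteq{\prec_{n-1}}$ because $\cV[-1]\subseteq\cV$. For (S2), let $u\prec_nv\prec_ns$, and let $m\in uH^n(X)$ be killed by $s$, where $X\in\cV$. Then $vm=0$ by the second relation, and so $m=0$ by the first.

\begin{lem}\label{L:between}
Each of the following statements implies the next:
\begin{enumerate}
\item[(a)] $u\prec_ns$;
\item[(b)] $s$ is surjective on $uH^{n-1}(X)$ for all $X\in\cV$;
\item[(c)] $u\prec_{n-1}s$.
\end{enumerate}
\end{lem}
\begin{proof}
For $X\in\cV$, form the triangle $X[-1]\to Y\to X\xrightarrow{us}X$. Then $Y\in\cV$. Under (a), $u$ kills every element of $H^n(Y)$ which is killed by $us$. So it kills the submodule $H^{n-1}(X)/usH^{n-1}(X)$, which is (b). Under (b), $u$ kills every quotient of $H^{n-1}(Y)$ which is killed by $us$. So it kills $(0:_{H^{n-1}(X)}us)$, which is (c).
\end{proof}

The next lemma is the calculation announced in the Introduction.

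\begin{lem}\label{L:key}
Let $(x,y,s)$ be a reduced triple with $\mu(x,y,s)\in\cI_n$. Then there are $x',v,w\in R$ such that
\[
x=x'v,\qquad w\mid y,\qquad x'\prec_nv\prec_nws,\qquad w\prec_{n-1}v .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{L:cyclic}, our map is a composite
\[
R/ysR\xrightarrow{\ v\ }R/cR\xrightarrow{\ x'\ }R/xsR
\]
of two maps in $\cI_n$. Then $x'v\in x(1+sR)$, and $s$ is not a unit. After multiplying $x'$ by a unit we thus have $x=x'v$, and both maps are still in $\cI_n$.

As the second map is well defined, $c=wvs$ for some $w$, and we take $w=0$ if $c=0$. As the first map is well defined, $ys\in wsR$. Since the triple is reduced, this gives $y=y'w$ for some $y'$. The two maps are therefore $\mu(v,y',ws)$ and $\mu(x',w,vs)$.

Lemma~\ref{L:coh}(i) gives $v\prec_nws$ and $x'\prec_nvs$. If $c\neq0$, it also shows that $vs$ is surjective on $wH^{n-1}(X)$ for all $X\in\cV$, so $w\prec_{n-1}vs$ by Lemma~\ref{L:between}. If $c=0$, the last relation holds because $w=0$.
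\end{proof}

\begin{prop}\label{P:onto}
The relations $\prec_n$ come from an admissible filtration $\XX$, and $\cV=\cV(\XX)$.
\end{prop}
\begin{proof}
For the first claim we must check (S3) and (N). Let $u\prec_ns$. If $u=0$, both hold with $u'=v=w=0$. If $s$ is a unit, both hold with $u'=u$ and $v=w=1$. Otherwise $(u,0,s)$ is reduced, and $\mu(u,0,s)\in\cI_n$ by Lemma~\ref{L:coh}(ii). Lemma~\ref{L:key} gives $u=u'v$ with $u'\prec_nv\prec_nws\prec_{n-1}v$, and this contains both (S3) and (N).

Lemma~\ref{L:between} shows that $\cV\subseteq\cV(\XX)$. Conversely, let $X\in\cV(\XX)$. Each map in $\cI_n$ is given by a reduced triple. This triple is $n$-null by Lemma~\ref{L:key}, with $t=v$, and hence $n$-small on $X$ by Lemma~\ref{L:null}. Every $f\in\cI_n$ is a composite of two such maps, so $f[-n]$ vanishes on $X$ by Lemma~\ref{L:coh}(iii). Thus $X\in\cV$ by Lemma~\ref{L:cyclic}.
\end{proof}

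\section{From filtrations to coaisles}\label{S:to}

Now let $\XX$ be any admissible filtration, with separations $\prec_n$.

\begin{lem}\label{L:split}
If $(x,y,s)$ is $n$-null, then there are factorizations $x=x_1x_2$ and $y=y_1y_2$ such that $(x_1,y_1,y_2s)$ and $(x_2,y_2,x_1s)$ are $n$-null.
\end{lem}
\begin{proof}
Choose $t$ with $y\prec_{n-1}t\prec_ns$. Applying (N) to $\gcd(x,t)\prec_ns$, we find a common divisor $v$ of $x$ and $t$, and a multiple $w$ of $s$, with $v\prec_nw\prec_{n-1}v$. We also have $y\prec_{n-1}v$, so $z=\gcd(y,w)$ satisfies $z\prec_{n-1}v$. Two applications of (S3) give
\[
v=v'x_1\ \text{ with }\ v'\prec_nx_1\prec_nw,\qquad
z=z'y_2\ \text{ with }\ z'\prec_{n-1}y_2\prec_{n-1}v .
\]
Since $v\mid x$ and $z\mid y$, we can write $x=x_1x_2$ and $y=y_1y_2$ with $v'\mid x_2$ and $z'\mid y_1$.

Both $y_2$ and $s$ divide $w$, so $x_1\prec_ny_2s$. Transitivity then gives $v'\prec_nx_1s$, and hence $x_2\prec_nx_1s$. Finally, $y_1\prec_{n-1}y_2\prec_{n-1}v$, and $v$ is a multiple of both $x_1$ and $v'$. Therefore $y_1\prec_{n-1}v\prec_ny_2s$ and $y_2\prec_{n-1}v\prec_nx_1s$.
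\end{proof}

\begin{prop}\label{P:coaisle}
The class $\cV(\XX)$ is a definable coaisle.
\end{prop}
\begin{proof}
Let $\Phi$ be the set of maps $\mu(x,y,s)[-n]$, where $n\in\ZZ$ and $(x,y,s)$ is $n$-null. By Lemma~\ref{L:split} and \eqref{E:comp}, each map in $\Phi$ is a composite of two maps in $\Phi$ with the same $n$. So $\Phi$ vanishes on $\cV(\XX)$, by Lemmas~\ref{L:null} and~\ref{L:coh}(iii).

Conversely, suppose that $\Phi$ vanishes on $X$, and let $u\prec_ns$. The triple $(u,u,s)$ is $n$-null by (S3) and nestedness. By Lemma~\ref{L:coh}(i), $s$ is injective on $uH^n(X)$, and it is surjective on $uH^{n-1}(X)$ if $us\ne0$. If $us=0$, then $u\prec_{n-1}0$, and the injectivity just proved, applied in degree $n-1$, gives $uH^{n-1}(X)=0$. Thus $X\in\cV(\XX)$, and $\cV(\XX)$ is the definable class given by $\Phi$.

This class is closed under $[-1]$ because ${\prec_n}\subseteq{\prec_{n-1}}$. Let $X\to Y\to Z\to X[1]$ be a triangle with $X,Z\in\cV(\XX)$. Write $f\in\Phi$ as $gh$ with $g,h\in\Phi$, and let $\phi$ be a map from the target of $f$ to $Y$. Then $\phi g$ lifts to $X$, since $g$ vanishes on $Z$. Hence $\phi gh=0$, since $h$ vanishes on $X$. So $Y\in\cV(\XX)$, and Fact~\ref{F:AMV} applies.
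\end{proof}

\begin{lem}\label{L:test}
An interval $[\pp,\qq]$ is contained in a member of $\cX_n$ if and only if $(R_\pp/\qq)[-n]\in\cV(\XX)$.
\end{lem}
\begin{proof}
The module $M=R_\pp/\qq$ is an $R_\qq$-module killed by $\pp$. So $s$ is bijective on $uM$ if $u\in\pp$ or $s\notin\qq$. If $u\notin\pp$ and $s\in\qq$, then $s$ kills the non-zero element $1+\qq$ of $uM=M$. Since ${\prec_{n+1}}\subseteq{\prec_n}$, it follows that $M[-n]\in\cV(\XX)$ exactly when $[\pp,\qq]$ is linked for $\prec_n$. Now use Proposition~\ref{P:sep}.
\end{proof}

\section{The correspondence and the Telescope Conjecture}\label{S:corr}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The assignment takes values in definable coaisles by Proposition~\ref{P:coaisle}, and it is surjective by Proposition~\ref{P:onto}. Lemma~\ref{L:test} recovers each $\cX_n$ from $\cV(\XX)$ in the stated way, so the assignment is injective.
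\end{proof}

\subsection{Comparison with the original assignments}
Let $\Gamma_\qq(M)$ be the kernel of $M\to M_\qq$. In \cite[\S7]{BH}, an admissible filtration $\XX$ gives two sequences of classes of modules. The class $\mathcal C_n$ consists of the modules $M$ such that for each non-zero $m\in M$ some $[\pp,\qq]\in\cX_n$ satisfies $\pp m=0$ and $\Gamma_\qq(Rm)=0$. The class $\mathcal D_n$ consists of those with $M=sM+\Gamma_\qq(M)$ for all $[\pp,\qq]\in\cX_n$ and $s\notin\qq$. One then sets
\[
\Xi(\XX)=\{X\mid H^n(X)\in\mathcal C_n\cap\mathcal D_{n+1}\text{ for all }n\}.
\]
In the other direction, the $n$-th system of $\Theta(\cV)$ in \cite[\S6]{BH} consists of the intervals $[\varphi_n(\rr),\psi_n(\rr)]$. Here $\rr$ runs over the primes whose residue field satisfies $\kappa(\rr)[-n]\in\cV$, and
\[
\varphi_n(\rr)=\inf\{\pp\mid(R_\pp/\rr)[-n]\in\cV\},\quad
\psi_n(\rr)=\sup\{\qq\mid(R_{\varphi_n(\rr)}/\qq)[-n]\in\cV\}.
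\]

\begin{prop}\label{P:same}
We have $\Xi(\XX)=\cV(\XX)$ and $\Theta(\cV(\XX))=\XX$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:test}, $\kappa(\rr)[-n]\in\cV(\XX)$ exactly when $\rr$ lies in a member of $\cX_n$, and $[\varphi_n(\rr),\psi_n(\rr)]$ is then that member. This proves the second equality. Since $\mathcal C_n\subseteq\mathcal C_{n+1}$, the first one follows from two claims, in which $P$, $Q$ and $\flat$ refer to $\prec_n$.

\EMP{Claim I.} \emph{$M\in\mathcal C_n$ if and only if $s$ is injective on $uM$ whenever $u\prec_ns$.}

Let $M\in\mathcal C_n$, $u\prec_ns$ and $usm=0$ with $m\neq0$. The interval attached to $m$ has $u\in\pp$ or $s\notin\qq$, and either case gives $um=0$. For the converse, let $m\ne0$ and let $\qq$ be the prime ideal of zero-divisors on $Rm$. If $u\prec_ns$ with $s\in\qq$, then $Rum$ meets the non-zero submodule $(0:_{Rm}s)$ trivially. The submodules of $Rm$ form a chain, so $um=0$. Hence $\qq^\flat m=0$, and in particular $\qq^\flat\subseteq\qq$. The member of $\cX_n$ containing the linked interval $[\qq^\flat,\qq]$ is as required.

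\EMP{Claim II.} \emph{A module $M\in\mathcal C_n$ is in $\mathcal D_n$ if and only if $s$ is surjective on $uM$ whenever $u\prec_ns$.}

The surjectivity means that $M=sM+(0:_Mu)$. If it holds and $s\notin\qq$ for some $[\pp,\qq]\in\cX_n$, then a choice of $u\in P(s)\setminus\qq$ gives $M=sM+\Gamma_\qq(M)$. Conversely, let $M\in\mathcal D_n$ and $u\prec_ns$. If $Q(u)=\emptyset$, then $uM=0$ by Claim~I. Otherwise $\qq=Q(u)$ is the upper end of a member of $\cX_n$, and $s\notin\qq$. Claim~I gives $u\Gamma_\qq(M)=0$, so $uM=suM$.
\end{proof}

\subsection{Compact generation}
Let $K(s)$ be the complex $R\xrightarrow{s}R$ in degrees $-1$ and $0$. Then $\Hom(K(s)[-n],X)=0$ if and only if $s$ is injective on $H^n(X)$ and surjective on $H^{n-1}(X)$. This condition passes from $s$ to every divisor of a power of $s$.

\begin{cor}\label{C:local}
Let $R$ be a valuation domain with no non-zero idempotent prime, and let $\cV$ be a definable coaisle. Put $\cK_n=\{\qq\mid\kappa(\qq)[-n]\in\cV\}$ and $S_n=R\setminus\bigcup_{\qq\in\cK_n}\qq$. Then $\cK_n$ is closed under passing to smaller primes, and
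\[
\cV=\{K(s)[-n]\mid n\in\ZZ,\ s\in S_n\}^\perp .
\]
\end{cor}
\begin{proof}
Write $\cV=\cV(\XX)$. Each $\cX_n$ is empty or has a single member $[0,\qq_n]$. By Lemma~\ref{L:test}, $\cK_n$ is accordingly empty or equal to $[0,\qq_n]$. So $u\prec_ns$ means that $u=0$ or $s\in S_n$, and the conditions defining $\cV(\XX)$ reduce to those with $u=1$.
\end{proof}

\subsection{The global case}\label{SS:tc}
Let $R$ be commutative of weak global dimension at most one. Equivalently, every $R_\pp$ is a valuation domain \cite[Corollary 4.2.6]{Gl}. In terms of coaisles, the Telescope Conjecture says that every coaisle closed under $[1]$ and coproducts is compactly generated.

\begin{proof}[Proof of Theorem~\ref{T:B}]
(i)$\Rightarrow$(ii). Let $\cV$ be a definable coaisle and put $\cK_n=\{\qq\mid\kappa(\qq)[-n]\in\cV\}$, so that $\cK_{n-1}\subseteq\cK_n$. For a maximal ideal $\mm$, the class $\cV\cap\Der(R_\mm)$ is defined in $\Der(R_\mm)$ by the localizations of the maps defining $\cV$. It is a coaisle by Fact~\ref{F:AMV}, and by (i) we may apply Corollary~\ref{C:local} to it. In particular, $\cK_n$ is closed under passing to smaller primes.

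We claim that each prime $\pp\notin\cK_n$ has a finite non-empty subset $J$ contained in no member of $\cK_n$. If not, choose $\qq_J\in\cK_n$ containing $J$ for every finite non-empty $J\subseteq\pp$. Let $F$ be the ultraproduct of the fields $\kappa(\qq_J)$ along an ultrafilter containing all the sets $\{J\mid a\in J\}$ with $a\in\pp$. As $F$ is a direct limit of products of these fields, $F[-n]\in\cV$. The kernel $\qq$ of $R\to F$ contains $\pp$, and $\kappa(\qq)$ is a direct summand of the field $F$. So $\qq\in\cK_n$, and hence $\pp\in\cK_n$, a contradiction.

Let $\mathcal S$ consist of the complexes $K(J)[-n]$, where $K(J)=\bigotimes_{a\in J}K(a)$ and $J\subseteq R$ is finite, non-empty and contained in no member of $\cK_n$. We show that $\cV=\mathcal S^\perp$. Since $\Hom(C,X)_\mm\simeq\Hom(C,X_\mm)$ for perfect $C$, membership in either class can be tested on the localizations $X_\mm$. So let $X\in\Der(R_\mm)$, and let $S_n\subseteq R_\mm$ be as in Corollary~\ref{C:local}. If $JR_\mm=tR_\mm$, a change of generators to $t,0,\dots,0$ shows that $K(J)_\mm$ is the direct sum of $K(t)$ and of copies of $K(t)[i]$ with $i>0$.

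Suppose that $X\in\cV$ and $K(J)[-n]\in\mathcal S$. Then $t\in S_n\subseteq S_{n-i}$ for all $i\geq0$, so $\Hom(K(J)[-n],X)=0$. Conversely, suppose that $X\in\mathcal S^\perp$, and let $s\in S_n$ be a non-unit. The preimage $\pp\subseteq R$ of the prime $\sqrt{sR_\mm}$ is not in $\cK_n$. For the set $J\subseteq\pp$ given by the claim, $\Hom(K(t)[-n],X)=0$ and $s$ divides a power of $t$. Hence $\Hom(K(s)[-n],X)=0$, and so $X\in\cV$.

(ii)$\Rightarrow$(iii). By Krause \cite{Kr}, a coaisle closed under $[1]$ and coproducts is definable.

(iii)$\Rightarrow$(i). We use Keller's argument \cite{Ke}. Suppose that $\pp R_\pp$ is idempotent, and let $\cV$ consist of the complexes whose cohomology modules are $\kappa(\pp)$-vector spaces. It is defined by all shifts of the maps $a\colon R\to R$ for $a\in\pp$ and of the identity maps of $K(t)$ for $t\notin\pp$. It is closed under shifts, and idempotency makes it closed under extensions. By Fact~\ref{F:AMV} and (iii), $\cV=\mathcal S^\perp$ for a set $\mathcal S$ of perfect complexes. Each $C\in\mathcal S$ has $\Hom(C,\kappa(\pp)[i])=0$ for all $i$, so $C_\pp=0$ by Nakayama's lemma. Hence $R_\pp\in\mathcal S^\perp=\cV$, that is, $\pp R_\pp=0$.
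\end{proof}

\end{document}
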